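\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A fourth strike against perfect phylogeny:\\ character removal is hard, but approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Real data rarely admit a perfect phylogeny, and a classical remedy is to discard as few characters as possible so that the rest do. With two or three states, this \emph{character removal} problem is fixed-parameter tractable in the number $k$ of discarded characters and has a constant-factor approximation, because every conflict is witnessed by at most three characters. Van Iersel, Jones and Kelk showed that with eight states conflicts need not have small witnesses. This rules out one method, but does not decide whether the algorithms exist. We settle both questions. First, character removal is W[1]-hard for $8$-state characters, and under the Exponential Time Hypothesis exhaustive search is optimal up to a logarithmic factor in the exponent. Second, for every fixed number $r$ of states there is a polynomial-time $r$-approximation. This ratio is within one of the best possible: for $r\geq 8$, every ratio below $r-1$ is NP-hard, by a reduction from Unique Games. The algorithm rests on a true substitute for the false local obstructions conjecture. If every $r$ characters are compatible, then one polynomial-size list of clusters suffices to assemble a perfect phylogeny for every compatible subset of the characters.
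\end{abstract}

\setcounter{section}{1}

A column of a sequence alignment, or a morphological trait, divides a set $X$ of taxa into classes according to the state that each taxon exhibits. Such a partition is called a \emph{character}. An evolutionary tree is a \emph{perfect phylogeny} for a collection of characters if it can explain them without any state arising twice, and the collection is \emph{compatible} if it has such a tree. Deciding compatibility is NP-hard \citep{BFW,Steel}, but takes polynomial time when the number $r$ of states is fixed \citep{AF,KW}, as it is for DNA ($r=4$) and proteins ($r=20$).

For real data the answer is nearly always negative. The useful question is then how few characters must be set aside to make the rest compatible. This is the \emph{character removal} problem, the deletion form of the maximum compatibility criterion. It is NP-hard even for $r=2$ \citep{DS}. There are exact methods based on integer programming and graph triangulations \citep{Gusfield,Gysel}. But can a solution of size $k$ be found in time $g(k)$ times a polynomial, that is, is the problem \emph{fixed-parameter tractable}? And can a nearly optimal solution be found in polynomial time?

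Both answers are positive if every incompatible collection contains an incompatible subcollection of size at most some $f(r)$. One finds such a subcollection, and either branches on which member to remove or removes all of its members. This works with $f(2)=2$ \citep{Buneman} and $f(3)=3$ \citep{LGS}. \citet{SVF} proposed this route to fixed-parameter tractability for general $r$, while showing that $f(r)\geq\lfloor r/2\rfloor\lceil r/2\rceil+1$. The route was closed by \citet{IJK}, who proved that $f(8)$ does not exist. They called their refutation of the \emph{local obstructions conjecture} a third strike against perfect phylogeny. It left the complexity of character removal undecided.

In this paper we show that the two questions have opposite answers. Let $n$ be the number of taxa and $m$ the number of characters.
\begin{itemize}
\item For every $r\geq8$, character removal is W[1]-hard with respect to $k$. So no method gives fixed-parameter tractability, unless $\mathrm{FPT}=\mathrm{W[1]}$. Under the Exponential Time Hypothesis (ETH), even time $g(k)(mn)^{o(k/\log k)}$ is impossible (Theorem~\ref{thm:w1}).
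\item For every fixed $r\geq2$, there is a polynomial-time $r$-approximation (Theorem~\ref{thm:approx}). We know of no earlier constant ratio for any $r\geq4$, including DNA. For all these $r$, the ratio is smaller than the ratio $f(r)$ that the conjecture would have given.
\item For every $r\geq8$ and $\varepsilon>0$, ratio $r-1-\varepsilon$ is NP-hard (Theorem~\ref{thm:inapprox}). This uses the recent proof of the Unique Games Conjecture \citep{UG}. The earlier 2-to-1 Games Theorem already gives $\lfloor (r-1)/2\rfloor-\varepsilon$.
\end{itemize}

The same phenomenon lies behind all three results. An $r$-state character can conflict with a tree in up to $r-1$ separate places, and one removal resolves all of these conflicts. Coordinating such savings between distant parts of the tree is hard. If we give them up and pay for each place separately, then, once the conflicts among at most $r$ characters are gone, dynamic programming applies.

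We begin with a seven-taxon example that contains the core of the hardness construction, and then fix notation. In ``Main Results'' we explain the construction, prove it correct and derive the two lower bounds. We then develop the algorithm, which can be read independently.

\subsection{Example for Seven Taxa}\label{sec:example}

Take taxa $o,w_1,w_2,w_3,z_1,z_2,z_3$ and the characters
\[
\phi=w_1w_2\,|\,w_3o\,|\,z_1\,|\,z_2\,|\,z_3,\qquad
\psi=z_1z_3\,|\,z_2o\,|\,w_1\,|\,w_2\,|\,w_3,
\]
where bars separate the states. Suppose we would also like each pair $\{w_i,z_i\}$ to form a cherry, that is, to hang from a vertex of its own. This is impossible for all three pairs at once. Each pair would behave as a single taxon $i$, and $\phi$ and $\psi$ would demand the conflicting quartets $12|3o$ and $13|2o$.

However, it is enough to give up any one pair. Let $g_i$ denote the cherry on $w_i$ and $z_i$. The tree $Q_i$ consists of a path $p_1p_2p_3$ with the following leaves and cherries attached.
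\[
\begin{array}{c|ccc}
 & \text{at }p_1 & \text{at }p_2 & \text{at }p_3\\ \hline
Q_1 & w_1,\ g_2 & o & z_1,\ g_3\\
Q_2 & w_2,\ g_1 & g_3 & z_2,\ o\\
Q_3 & w_3,\ o & g_2 & z_3,\ g_1
\end{array}
\]
In each row, the edge $p_1p_2$ separates $w_1w_2$ from $w_3o$, and the edge $p_2p_3$ separates $z_1z_3$ from $z_2o$. So $\phi$ and $\psi$ force a choice among three alternatives. We will connect many copies of this example, without letting the number of states exceed eight, to force a choice among arbitrarily many.

\subsection{Mathematical Definitions}

Throughout, $|X|=n\geq2$. An \emph{$r$-state character} is a partition of $X$ into at most $r$ nonempty sets, its \emph{states}. We abbreviate $\{a,b\}$ to $ab$. The input is a collection $C$ of $m\geq1$ such characters. As in an alignment, a character may occur more than once.

A \emph{tree on $X$} has leaf set $X$, and may have vertices of degree two. For $S\subseteq X$, the smallest subtree containing $S$ is $T[S]$. We write $A\parallel B$ if $T[A]$ and $T[B]$ are vertex-disjoint, or equivalently if some edge of $T$ separates $A$ from $B$. We call $A$ a \emph{side} of $T$ if $A\parallel X\setminus A$. Every singleton is a side.

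The tree $T$ \emph{displays} a character if $S\parallel S'$ for all distinct states $S,S'$. In checking this, states that are sides can be ignored. Equivalently, every vertex of $T$ can be assigned a state, each leaf its own, so that each state occupies a connected set of vertices. We call such an assignment a \emph{convex extension}. A collection is \emph{compatible} if one tree displays all its members. We write $\opt(C)$ for the least number of characters whose removal makes $C$ compatible. \textsc{Character Removal} asks whether $\opt(C)\leq k$.

We use two elementary rules for distinct taxa in a tree.
\begin{itemize}
\item[(R1)] The relations $ab\parallel cd$ and $ac\parallel bd$ cannot both hold.
\item[(R2)] If $ab\parallel cd$ and $aa'\parallel cd$, then $a'b\parallel cd$. (Indeed, $T[a'b]\subseteq T[a'a]\cup T[ab]$.)
\end{itemize}

\section{Main Results}

\subsection{Hardness: Main Concepts}

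We encode the following selection problem, which is a special case of finding a path with few edge labels \citep{FGK}.

\begin{definition}
A \emph{scheme} is a rooted tree $M$ in which the root $\rho$ has at least one child, every other node has zero or two children, and each edge carries a possibly empty set of colours. An \emph{arm} consists of an edge at $\rho$ and everything below it. A \emph{selection} consists of one path from $\rho$ to a leaf in each arm. Its \emph{cost} is the number of distinct colours on these paths.
\end{definition}

The root and the leaves of $M$ are \emph{terminals}. The other nodes have degree three and are \emph{junctions}.

Each junction will hold a copy of the seven-taxon example, with $z_i$ replaced by everything that lies beyond its $i$th edge. Each edge $e$ will have a taxon $t_e$, which can sit at either end of $e$. A junction can resolve its conflict only if it gets one of its three taxa $t_e$. The root takes the taxa of all its edges. Hence the top junction of each arm must take a taxon from one of its children, which must do the same, and so on down to a leaf. Finally, each colour has a character that is violated when the taxon of an edge with that colour is taken upwards.

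The idea of making a local choice propagate along a tree, with all distant taxa gathered into a few states, comes from \citet{IJK}. Here the propagation can branch, and the colours connect distant branches.

\subsection{Hardness: Full Construction}

Fix a scheme $M$. The set $X$ contains a taxon $o_u$ for each node $u$, a taxon $t_e$ for each edge $e$, and a taxon $w_{u,e}$ for each end $u$ of each edge $e$. The taxa $o_u$ and $w_{u,e}$ \emph{belong} to $u$, and $t_e$ belongs to $e$.

For $e=uv$, let $Z_{u,e}$ be the set of taxa belonging to the nodes and edges of the component of $M-e$ that contains $v$. Put $G_{u,e}=Z_{u,e}\cup\{t_e,w_{u,e}\}$. We then have the disjoint unions
\[
X=Z_{u,e}\cup\{t_e\}\cup Z_{v,e},\qquad
X=\{o_u\}\cup\bigcup_{e\ni u}G_{u,e},\qquad
Z_{u,e}=\{w_{v,e}\}\cup(X\setminus G_{v,e}).
\]
At a junction $u$ we number the edges $e_1,e_2,e_3$ arbitrarily, and abbreviate $o_u$, $w_{u,e_i}$, $t_{e_i}$, $Z_{u,e_i}$, $G_{u,e_i}$ to $o,w_i,t_i,Z_i,G_i$.

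\begin{definition}\label{def:chars}
The collection $C(M)$ contains the following \emph{structural characters}. For each edge $e=uv$,
\[
\beta_e=Z_{u,e}\,|\,t_e\,|\,Z_{v,e}.
\]
For each junction $u$,
\begin{align*}
\phi_u&=w_1w_2\,|\,w_3o\,|\,Z_1\,|\,Z_2\,|\,Z_3\,|\,t_1\,|\,t_2\,|\,t_3,\\
\psi_u&=Z_1\cup Z_3\,|\,Z_2\cup\{o\}\,|\,w_1\,|\,w_2\,|\,w_3\,|\,t_1\,|\,t_2\,|\,t_3.
\end{align*}
For each junction $u$ and each edge $e=uv$,
\[
\alpha_{u,e}=
\begin{cases}
X\setminus G_{u,e}\,|\,w_{u,e}t_e\,|\,w_{v,e}\,|\,o_v\,|\,G_{v,e'}\,|\,G_{v,e''}
 &\text{if $v$ is a junction with edges $e,e',e''$},\\
X\setminus G_{u,e}\,|\,w_{u,e}t_e\,|\,w_{v,e}\,|\,X\setminus G_{v,e}
 &\text{if $v$ is a terminal}.
\end{cases}
\]
For each edge $e$ at the root,
\[
\Omega_e=w_{\rho,e}t_e\,|\,X\setminus\{w_{\rho,e},t_e\}.
\]
In addition, $C(M)$ contains a \emph{colour character} $\kappa_c$ for each colour $c$ that occurs in $M$. It has a state $w_{v,e}t_e$ for each edge $e$ carrying $c$, where $v$ is the lower end of $e$, and one further state containing all other taxa.
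\end{definition}

These characters are pairwise distinct. Each structural character has at most eight states and is associated with one arm, the arm of its edge or junction. If a colour occurs on at most $r-1$ edges, its character has at most $r$ states.

\subsubsection{From a selection to a tree}

\begin{lemma}\label{lem:complete}
For every selection there is a tree on $X$ that displays all structural characters, and displays $\kappa_c$ for every colour $c$ not on the selected paths.
\end{lemma}

\begin{proof}
\emph{Give} each selected edge to its upper end, and every other edge to its lower end. Each junction is given exactly one of its three edges, and $\rho$ is given all of its edges.

For each node $u$ we build a tree $T_u$. Its leaves are $o_u$ and, for each edge $e$ at $u$, the taxon $w_{u,e}$ and a placeholder $z_{u,e}$. If $u$ is a junction that is given $e_i$, then $T_u$ is the tree $Q_i$ of Section~\ref{sec:example}. If $u$ is a terminal, then $T_u$ has a central vertex, to which we attach $o_u$ and a cherry on $w_{u,e},z_{u,e}$ for each edge $e$ at $u$.

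For each edge $e=uv$ of $M$, join $z_{u,e}$ to $z_{v,e}$ by an edge, the \emph{link} of $e$. If $e$ is given to $u$, subdivide the edge at the leaf $w_{u,e}$ and attach $t_e$ to the new vertex. The result is a tree $T$ on $X$. For each $e=uv$ it has the following properties.
\begin{itemize}
\item[(a)] The link of $e$ separates $Z_{u,e}$ from $Z_{v,e}$.
\item[(b)] If $e$ is given to $u$, then $w_{u,e}t_e$ is a side.
\item[(c)] If $e$ is not given to $u$, or if $u$ is a terminal, then $G_{u,e}$ and its complement are sides.
\end{itemize}
For (c), note that $w_{u,e}$ and $z_{u,e}$ form a cherry of $T_u$ in these cases, and cut the edge that attaches it.

By (a), $T$ displays each $\beta_e$. By (b), it displays each $\Omega_e$, and each $\kappa_c$ for which no edge carrying $c$ is selected.

Let $u$ be a junction. The edge $p_2p_3$ of $T_u$ separates the two non-singleton states of $\psi_u$. The edge $p_1p_2$ separates $w_1w_2$ from $w_3o$, and the link of $e_i$ separates $Z_i$ from the other non-singleton states of $\phi_u$. So $T$ displays $\phi_u$ and $\psi_u$.

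It remains to check $\alpha_{u,e}$, where $e=uv$. Suppose first that $e$ is given to $v$. If $v$ is a junction, it is then given neither $e'$ nor $e''$. Whether $v$ is a junction or a terminal, (c) shows that every state except possibly $w_{u,e}t_e$ is a side, so $\alpha_{u,e}$ is displayed.

Suppose instead that $e$ is given to $u$. Then $w_{u,e}t_e$ is a side. The link of $e$ separates $X\setminus G_{u,e}$ from the remaining states, all of which lie in $Z_{u,e}$. If $v$ is a terminal, at most one of these is not a singleton, and we are done. If $v$ is a junction, we still need $G_{v,e'}\parallel G_{v,e''}$. This follows from (c), since $v$ is given only one of $e'$ and $e''$.
\end{proof}

\subsubsection{From a tree to a selection}

\begin{lemma}\label{lem:sound}
Suppose that a tree $T$ on $X$ displays all structural characters of an arm. Then the arm contains a path from $\rho$ to a leaf such that $T$ displays $\kappa_c$ for no colour $c$ on the path.
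\end{lemma}

\begin{proof}
Call an edge $e=uv$ of the arm \emph{shut at $u$} if $Z_{u,e}\cup\{t_e\}\parallel Z_{v,e}$. We make three observations.

(i) \emph{Every edge is shut at one of its ends.} Since $\beta_e$ is displayed, an edge of $T$ separates $Z_{u,e}$ from $Z_{v,e}$, and $t_e$ lies on one side of that edge.

(ii) \emph{If $e=uv$ is shut at $u$, then $T$ displays no character in which $w_{u,e}t_e$ is a state and $o_u,o_v$ share a state.} Being shut gives $w_{u,e}o_u\parallel t_eo_v$, so this follows from (R1).

(iii) \emph{At a junction $u$, some edge is not shut.} Suppose that all three are shut at $u$, and choose $z_i\in Z_i$. For each $i$ we have
\[
w_it_i\parallel X\setminus G_i\qquad\text{and}\qquad t_iz_i\parallel X\setminus G_i,
\]
the first by $\alpha_{u,e_i}$ and the second because $e_i$ is shut. From $\phi_u$ we have $w_1w_2\parallel w_3o$. For $i=1,2,3$ in turn, use (R2) to replace $w_i$ by $t_i$ and then $t_i$ by $z_i$. This is allowed because the other three taxa always lie outside $G_i$. We obtain $z_1z_2\parallel z_3o$. But $\psi_u$ gives $z_1z_3\parallel z_2o$, contrary to (R1).

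Now let $e$ be the top edge of the arm. By (ii) applied to $\Omega_e$, it is not shut at $\rho$, so by (i) it is shut at its lower end. If that end is a junction, then by (iii) one of the two edges below it is not shut there. By (i), this edge is shut at its own lower end. Continuing, we find a path to a leaf on which every edge is shut at its lower end. By (ii), no colour on this path has its character displayed.
\end{proof}

\subsubsection{Parameterized hardness}

In \textsc{Colourful Subgraph} we are given a graph $H$, disjoint sets $V_i$ for $i\in V(H)$, and a set $E_{ij}=E_{ji}$ of edges between $V_i$ and $V_j$ for each $ij\in E(H)$. The task is to choose $a_i\in V_i$ for all $i$ so that $a_ia_j\in E_{ij}$ for all $ij\in E(H)$.

This is W[1]-hard with parameter $|V(H)|$ when $H$ is complete \citep{Cygan}. It remains so when $H$ has maximum degree three: replace each $V_i$ by a path of copies, one for each neighbour of $i$, and join consecutive copies by the identity matching. We also use the following theorem of \citet{Marx}, in the form given by \citet[Theorem~1.1]{CDNW}. Assuming ETH, there are a constant $\lambda>0$ and graphs $H_1,H_2,\dots$, where $H_h$ has $h$ vertices and maximum degree at most three, such that the problem with $H=H_h$ cannot be solved in time $O(N^{\lambda h/\log h})$ on inputs with $N$ vertices.

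The reduction below enforces consistency by making one deletion pay for several choices. This device is familiar from the paired cut problem of \citet{MR}.

\begin{theorem}\label{thm:w1}
\textsc{Character Removal} is W[1]-hard with parameter $k$, even for pairwise distinct $8$-state characters. Assuming ETH, it cannot be solved on such inputs in time $g(k)(mn)^{o(k/\log k)}$ for any function $g$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Colourful Subgraph} in which $H$ has maximum degree at most three. We may assume that $H$ has no isolated vertex and that no $E_{ij}$ is empty.

For each ordered pair $(i,j)$ with $ij\in E(H)$, create two identical arms \emph{of type $(i,j)$}. The leaves of such an arm correspond to the members of $E_{ij}$, and the edge above the leaf $ab$ gets the colour $ab$. Shape the arm so that, for each $a\in V_i$ incident with $E_{ij}$, the leaves incident with $a$ are exactly the leaves below one edge. That edge gets the colour $a$.

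Let $M$ be the resulting scheme. A colour $a\in V_i$ occurs on at most $2\deg(i)\leq6$ edges, and a colour $ab$ on four edges. So $C(M)$ consists of $8$-state characters, and it can be built in polynomial time. Put
\[
k=|V(H)|+|E(H)|\leq\tfrac52|V(H)|.
\]
If $(a_i)$ is a solution, select the leaf $a_ia_j$ in each arm of type $(i,j)$. This selection has cost $k$, so $\opt(C(M))\leq k$ by Lemma~\ref{lem:complete}.

Conversely, let $D$ be the set of characters not displayed by some tree, and suppose $|D|\leq k$. Let the members of $D$ pay the arms as follows. A structural character pays $1$ to its arm. A character $\kappa_a$ with $a\in V_i$ pays $1/(2\deg(i))$ to each arm containing the colour $a$. A character $\kappa_{ab}$ pays $1/4$ to each arm containing the colour $ab$. No character pays more than $1$ in total.

An arm of type $(i,j)$ receives at least
\[
q_i=\frac1{2\deg(i)}+\frac14<1.
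\]
Indeed, either one of its structural characters is in $D$, or Lemma~\ref{lem:sound} gives $a\in V_i$ and $ab\in E_{ij}$ with $\kappa_a,\kappa_{ab}\in D$. There are $4|E(H)|$ arms, of which $2\deg(i)$ have first index $i$, so these lower bounds sum to $k$. Hence each arm receives exactly its lower bound, and each member of $D$ pays exactly $1$.

It follows that $D$ contains no structural character, and that each arm is paid only by the two characters given by Lemma~\ref{lem:sound}. Moreover, if $\kappa_a\in D$ with $a\in V_i$, then it pays every arm with first index $i$. So for each $i$ there is exactly one $a_i\in V_i$ with $\kappa_{a_i}\in D$. Likewise, exactly one member of $E_{ij}$ has its character in $D$. The arms of types $(i,j)$ and $(j,i)$ show that this member is incident with both $a_i$ and $a_j$. Thus $(a_i)$ is a solution.

Since $k$ is linear in $|V(H)|$, both claims follow.
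\end{proof}

\subsubsection{Hardness of approximation}

A \emph{$d$-to-$1$ game} consists of a bipartite multigraph $(L,R,E)$, label sets $\Sigma_L$ and $\Sigma_R$, and for each edge $e$ a map $\pi_e\colon\Sigma_L\to\Sigma_R$ that takes each value at most $d$ times. A labelling $\sigma$ of the vertices \emph{satisfies} $e=uv$, where $u\in L$, if $\pi_e(\sigma(u))=\sigma(v)$. The \emph{value} of the game is the largest fraction of edges satisfied by a labelling. We use the following statement.
\begin{itemize}
\item[$(\mathrm G_d)$] For every $\eta>0$ there are fixed label sets for which it is NP-hard to distinguish $d$-to-$1$ games of value at least $1-\eta$ from those of value at most $\eta$.
\end{itemize}
Statement $(\mathrm G_2)$ is the 2-to-1 Games Theorem \citep{DKKMS,KMS}. Statement $(\mathrm G_1)$ is the Unique Games Conjecture of \citet{Khot}, proved in a recent preprint \citep{UG}. Versions with edge weights are equivalent, by rounding weights to multiplicities. The agreement test used below is a standard device, going back to \citet{Feige}.

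\begin{theorem}\label{thm:inapprox}
Let $r\geq8$, $\varepsilon>0$ and $d\in\{1,2\}$. By $(\mathrm G_d)$, it is NP-hard to approximate $\opt(C)$ for $r$-state characters within a factor $\lfloor (r-1)/d\rfloor-\varepsilon$. In particular, $(\mathrm G_1)$ gives the factor $r-1-\varepsilon$.
\end{theorem}

\begin{proof}
Put $s=\lfloor(r-1)/d\rfloor$. Take a $d$-to-$1$ game without isolated vertices, and let $\Delta$ be its maximum degree. A \emph{test at $v\in R$} is an $s$-tuple of edges at $v$, not necessarily distinct. List each test at $v$ exactly $\lceil(\Delta/\deg(v))^{s-1}\rceil$ times, and treat the copies as different tests. Let $N$ be the total number of tests.

The number of tests at $v$ lies between $\deg(v)\Delta^{s-1}$ and twice that number. So a uniformly random test is at $v$ with probability at most $2\deg(v)/|E|$. Given $v$, its entries are independent uniformly random edges at $v$.

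Build a scheme $M$ with one arm for each $u\in L$, whose leaves are the labels $a\in\Sigma_L$. The edge above the leaf $a$ carries the colour $(\tau,\pi_e(a))$ for every test $\tau$ and every entry $e$ of $\tau$ incident with $u$. Each colour occurs on at most $sd\leq r-1$ edges.

A selection is the same as a labelling $\sigma$ of $L$. Say that an edge $e=uv$ \emph{votes} for $\pi_e(\sigma(u))$. The cost of $\sigma$ is the sum, over all tests, of the number of distinct votes in the test. In particular it is at most $sN$. Let $C$ be $C(M)$ with each structural character repeated $sN$ times. A tree that fails to display a structural character fails on all $sN$ copies. So, by Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\opt(C)$ equals the minimum cost of a selection.

Suppose the game has value at least $1-\eta$, and take an optimal labelling. The number of distinct votes in a test is at most one plus the number of its unsatisfied entries. Each entry of a random test is unsatisfied with probability at most $2\eta$. Hence $\opt(C)\leq(1+2s\eta)N$.

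Suppose the game has value at most $\eta$, and take any labelling of $L$. Let $p_v$ be the fraction of the edges at $v$ that cast the most popular vote there. Labelling each $v$ with that vote shows that $\sum_vp_v\deg(v)/|E|\leq\eta$. Two given entries of a random test at $v$ cast the same vote with probability at most $p_v$. For a random test overall, this probability is therefore at most $2\eta$. The number of distinct votes is at least $s$ minus the number of agreeing pairs of entries. Hence $\opt(C)\geq(s-s^2\eta)N$.

The reduction takes polynomial time, and the ratio of the two bounds tends to $s$ as $\eta\to0$.
\end{proof}

\subsection{Approximation: Main Concepts}

From now on, $r\geq2$ and $C$ is any collection of $r$-state characters. We call $C$ \emph{locally compatible} if every subcollection of at most $r$ characters is compatible. Such a collection may still contain arbitrarily large minimal conflicts \citep{IJK}.

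A \emph{hierarchy} is a rooted binary tree on $X$. Its \emph{clusters} are the sets of leaves below its vertices. A set $S$ \emph{crosses} $Y$ if it meets both $Y$ and $X\setminus Y$. For a character $\chi$, a non-singleton cluster $Y$ is a \emph{fault} if at most one state of $\chi$ crosses $Y$, but at least two states cross one of the two children of $Y$. Faults make precise the separate places in which a character conflicts with a tree.

\begin{lemma}\label{lem:faults}
A hierarchy displays $\chi$ if and only if no cluster is crossed by two states of $\chi$. In that case $\chi$ has no faults. Otherwise it has at least one and at most $r-1$.
\end{lemma}

\begin{proof}
The subtree spanned by a state $S$ contains the edge above $Y$ exactly when $S$ crosses $Y$. The subtrees of two states share no leaf. If they share an internal vertex, each uses at least two of the at most three edges there, so they share an edge. This proves the first two claims.

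If $\chi$ is not displayed, take a maximal cluster crossed by two states. It is not $X$, and its parent is a fault.

For each fault $Y$, choose two states $S_Y,S'_Y$ crossing the same child, named so that $S_Y$ does not cross $Y$. Then $S_Y$ lies in $Y$ and meets both children, so $Y$ is the smallest cluster containing $S_Y$. Thus $Y\mapsto S_Y$ is injective. Now let $Y$ be a maximal fault. The smallest cluster containing $S'_Y$ contains $Y$, so it is either $Y$ or not a fault. In both cases $S'_Y$ is not in the image of the map. Hence there are at most $r-1$ faults.
\end{proof}

Whether $Y$ is a fault depends only on $Y$ and its children. The total number of faults can therefore be minimized by dynamic programming over any given list of allowed clusters, as \citet{BS} did for quartet scores. The main task is to find a short list that works without knowing which characters should be removed.

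A \emph{block} is a singleton or a nonempty union of states of one character of $C$. There are at most $2^rm+n$ blocks. The algorithms of \citet{AF} and \citet{KW} rest on the fact that blocks suffice as clusters if vertices of large degree are allowed. The difficulty is that there may be exponentially many ways to choose the blocks around such a vertex. We will show that a small sample of taxa determines a way to resolve the vertex into a binary tree that works for all these choices.

\subsection{Approximation: Full Algorithm}

\subsubsection{Components}

Let $A$ be a subcollection of $C$, and suppose that one state of each member is designated \emph{major}. The other states are \emph{minor}. The \emph{components of $A$} are the classes of the finest partition of $X$ in which every minor state lies within one class. Passing to a subcollection refines this partition.

A character \emph{covers} a set $Y$ if its major state is disjoint from $Y$. If a component of $A$ is covered by $\chi\in A$, then it is a union of minor states of $\chi$, and hence a block. The next lemma is essentially the observation behind the two algorithms just mentioned.

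\begin{lemma}\label{lem:vertex}
Let $T$ display $A$, fix convex extensions, and let $v$ be a vertex of $T$. Take the states assigned to $v$ as the major states. Then each component of $A$ with at least two taxa lies within one connected component of $T-v$, and is covered by a member of $A$.
\end{lemma}

\begin{proof}
Let $K$ be such a component. The subtrees $T[S]$, over all minor states $S\subseteq K$, have a connected union that contains $K$ and avoids $v$. This gives the first claim.

Let $y$ be the vertex of this union nearest to $v$. Then $y\in T[S]$ for a minor state $S$ of some $\chi\in A$, so $\chi$ assigns $S$ to $y$. The path from $v$ to any taxon of $K$ passes through $y$. If that taxon had the major state of $\chi$, the whole path would be assigned the major state. Hence $\chi$ covers $K$.
\end{proof}

Compatibility cannot be checked on subcollections of bounded size, but the covering property in this lemma can.

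\begin{lemma}\label{lem:local}
Fix major states for $A$. Suppose that, for every $A'\subseteq A$ with $|A'|\leq r$, each component of $A'$ with at least two taxa is covered by a member of $A'$. Then each component of $A$ with at least two taxa is covered by a member of $A$.
\end{lemma}

\begin{proof}
Let $K$ be a component of $A$ with $|K|\geq2$. Choose a largest set $U\subseteq K$ that is a component of some $A'\subseteq A$ with $|A'|\leq r$. Since $K$ contains a minor state with at least two taxa, $|U|\geq2$. So some $\chi\in A'$ covers $U$, and $U$ is a union of at most $r-1$ minor states of $\chi$.

Start with the collection $\{\chi\}$, which has at most $r-1$ components inside $U$. As long as there is more than one, some minor state of a member of $A'$ meets two of them, and we add that member. After at most $r-2$ additions, $U$ is a component of a collection $A''\subseteq A'$ with $|A''|\leq r-1$.

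If $U\neq K$, some minor state of a member of $A$ crosses $U$. Adding that member to $A''$ gives at most $r$ characters with a component that lies in $K$ and strictly contains $U$. This contradicts the choice of $U$. So $K=U$, and $\chi$ covers $K$.
\end{proof}

\subsubsection{The hierarchy of a sample}

Assume that $C$ is locally compatible. Put $\ell=r(r-1)+1$, and call any set $P$ of $\ell$ taxa a \emph{sample}. Let $C_P$ consist of the characters that have a state containing all but at most $r-1$ taxa of $P$. This state is unique, since $\ell>2(r-1)$, and we take it as the major state.

\begin{lemma}\label{lem:sample}
For every $A\subseteq C_P$, each component of $A$ with at least two taxa is covered by a member of $A$.
\end{lemma}

\begin{proof}
Let $A'\subseteq A$ with $|A'|\leq r$. At most $r(r-1)<\ell$ taxa of $P$ lie in a minor state of a member of $A'$. So some taxon $v$ lies in all their major states. By local compatibility some tree displays $A'$, and we apply Lemma~\ref{lem:vertex} at its leaf $v$. This verifies the hypothesis of Lemma~\ref{lem:local}.
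\end{proof}

For $Y\subseteq X$, let $C_P(Y)$ consist of the members of $C_P$ that do not cover $Y$. We divide $X$ recursively into sets called \emph{cells}, maintaining that each cell $Y$ is a union of components of $C_P(Y)$.

The first cell is $X$. If $Y$ is a cell with $|Y|\geq2$, its \emph{parts} are the components of $C_P(Y)$ inside $Y$, and these are again cells. There are at least two parts, by Lemma~\ref{lem:sample}, because no member of $C_P(Y)$ covers $Y$. Each part $Y'$ is a union of components of $C_P(Y')$, because $C_P(Y')\subseteq C_P(Y)$. So the recursion continues until it reaches singletons.

For each non-singleton cell, fix an arbitrary rooted binary tree on its parts. Together these trees form a hierarchy $\cH_P$, which can be computed from $C$ and $P$ in polynomial time.

\begin{definition}\label{def:list}
The list $\cF(C)$ consists of all nonempty sets of the following two kinds:
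\begin{itemize}
\item unions of fewer than $\ell$ blocks;
\item sets $B\cap Y$, where $B$ is a block and $Y$ is a cluster of $\cH_P$ for some sample $P$.
\end{itemize}
\end{definition}

There are at most $n^\ell$ samples, and each hierarchy has $2n-1$ clusters. So $\cF(C)$ can be computed in time $(2^rmn)^{O(r^2)}$.

\subsubsection{One list for all compatible subcollections}

Let $A\subseteq C$ be compatible. Fix a tree $T$ that displays $A$, together with convex extensions. For a vertex $v$ of $T$, the \emph{$v$-components} are the components of $A$ when the states assigned to $v$ are major. They are blocks, by Lemma~\ref{lem:vertex}.

Call a nonempty union of $v$-components \emph{resolvable} if it can be split in two repeatedly, ending with its $v$-components, so that it and all the sets produced belong to $\cF(C)$. All these sets are then unions of $v$-components.

\begin{lemma}\label{lem:resolve}
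Every block $B$ that is a union of $v$-components is resolvable.
\end{lemma}

\begin{proof}
If $B$ contains fewer than $\ell$ of the $v$-components, every union of them is in $\cF(C)$, and any way of splitting will do.

Otherwise choose a sample $P$ whose taxa lie in different $v$-components. For $\chi\in A$, each of the at most $r-1$ states not assigned to $v$ lies in one $v$-component, and so contains at most one taxon of $P$. Therefore $A\subseteq C_P$, and $P$ and $v$ define the same major states on $A$.

We prove the following by induction on $|Y|$: if $Y$ is a cell for $P$ that is a union of $v$-components, then $B\cap Y$ is empty or resolvable. The case $Y=X$ is the lemma, and the case $|Y|=1$ is immediate.

Suppose that some $\chi\in A$ covers $Y$. Then each $v$-component in $Y$ is a union of states of $\chi$. So every nonempty union of these components is a block, and any way of splitting $B\cap Y$ will do.

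Suppose that no member of $A$ covers $Y$. Then $A\subseteq C_P(Y)$, so each part of $Y$ is a union of $v$-components. Follow the binary tree on the parts of $Y$, intersecting each of its clusters with $B$ and omitting empty and repeated sets. This splits $B\cap Y$ into the nonempty sets $B\cap Y'$, where $Y'$ ranges over the parts, using only members of $\cF(C)$. Each of these sets is resolvable by induction.
\end{proof}

\begin{theorem}\label{thm:list}
Let $C$ be a locally compatible collection of $r$-state characters. Then every compatible subcollection of $C$ is displayed by a hierarchy whose clusters all belong to $\cF(C)$.
\end{theorem}

\begin{proof}
Let $A$ and $T$ be as above. Root $T$ at an internal vertex, subdividing an edge if necessary. For nonempty $B\subseteq X$, let $v(B)$ be the lowest common ancestor of $B$. Call a block $B$ \emph{good} if, for each $\chi\in A$, any state of $\chi$ that crosses $B$ is the state assigned to $v(B)$. The block $X$ is good.

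Let $B$ be good with $|B|\geq2$, and put $v=v(B)$. No minor state crosses $B$, so $B$ is a union of $v$-components. There are at least two of them, by Lemma~\ref{lem:vertex}, because $B$ meets two connected components of $T-v$. Split $B$ into them using Lemma~\ref{lem:resolve}. Every set produced is a union of $v$-components, so it is crossed by no minor state, and hence by at most one state of each member of $A$.

Each $v$-component $B'\subseteq B$ is again good. Indeed, a state that crosses $B'$ is assigned both to $v$ and to a taxon of $B'$. It is therefore assigned to every vertex on the path between them, and $v(B')$ is on this path.

Repeating this step produces a hierarchy with clusters in $\cF(C)$. It displays $A$ by Lemma~\ref{lem:faults}.
\end{proof}

\subsubsection{The approximation guarantee}

\begin{lemma}\label{lem:dp}
If $C$ is locally compatible, then a tree displaying all but at most $(r-1)\opt(C)$ characters can be found in time $(2^rmn)^{O(r^2)}$.
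\end{lemma}

\begin{proof}
For disjoint sets $Y_1,Y_2$, let $p(Y_1,Y_2)$ be the number of characters for which a cluster $Y_1\cup Y_2$ with children $Y_1,Y_2$ would be a fault. Put $F(Y)=0$ for singletons. For the other $Y\in\cF(C)$, in order of size, compute
\[
F(Y)=\min\bigl(F(Y_1)+F(Y_2)+p(Y_1,Y_2)\bigr),
\]
where the minimum is over all partitions of $Y$ into two members of $\cF(C)$, and is $\infty$ if there are none. Then $F(X)$ is the least total number of faults of a hierarchy with clusters in $\cF(C)$. Backtracking finds such a hierarchy within the stated time.

Apply Theorem~\ref{thm:list} to a largest compatible subcollection. It gives an allowed hierarchy that displays all but $\opt(C)$ characters, so $F(X)\leq(r-1)\opt(C)$ by Lemma~\ref{lem:faults}. By the same lemma, the hierarchy we find fails to display at most $F(X)$ characters.
\end{proof}

\begin{theorem}\label{thm:approx}
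Let $r\geq2$, and let $C$ be any collection of $r$-state characters.
\begin{itemize}
\item[(a)] A tree displaying all but at most $r\cdot\opt(C)$ characters can be found in time $(2^rmn)^{O(r^2)}$.
\item[(b)] Given $k\geq\opt(C)$, a tree displaying all but at most $(r-1)\opt(C)$ characters can be found in time $r^k(2^rmn)^{O(r^2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Test all subcollections of at most $r$ characters for compatibility. The algorithm of \citet{KW} does this in time $O(2^{2r}r^2n)$ for each.

For (a), repeatedly remove all members of an incompatible subcollection of size at most $r$, until the remainder $C'$ is locally compatible. Suppose this takes $j$ rounds. The removed subcollections are disjoint, and every solution meets each of them, so $\opt(C')\leq\opt(C)-j$. Applying Lemma~\ref{lem:dp} to $C'$ (if it is nonempty), we lose in total at most
\[
rj+(r-1)(\opt(C)-j)\leq r\cdot\opt(C)
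\]
characters.

For (b), branch instead on which single member of the subcollection to remove, to depth at most $k$. Apply Lemma~\ref{lem:dp} whenever the remainder is locally compatible, and return the best tree found. Along some branch, all $j\leq k$ removed characters belong to one fixed optimal solution and the remainder is locally compatible. That branch loses at most $j+(r-1)(\opt(C)-j)\leq(r-1)\opt(C)$ characters.
\end{proof}

\section{Discussion}

The construction also gives a short proof of the theorem of \citet{IJK}, with no complexity assumption. Take a single arm with $N$ leaves, and put a different colour above each leaf. By Lemma~\ref{lem:sound} the resulting $8$-state characters are incompatible. By Lemma~\ref{lem:complete}, every incompatible subset contains all $N$ colour characters.

Lemma~\ref{lem:dp} shows, however, that large minimal conflicts are no barrier to approximation. This depends on the data being complete. If entries may be missing, it is NP-hard even to decide whether $\opt(C)=0$ for two states, since this includes quartet compatibility \citep{Steel}. No ratio is then achievable unless $\mathrm{P}=\mathrm{NP}$.

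Three matters are not settled here. The lower bounds do not cover $4\leq r\leq7$. For $r\geq8$, the best polynomial-time ratio has been placed between $r-1$ and $r$, but has not been determined. Finally, the exponent $O(r^2)$ makes our algorithm impractical as it stands. It would be valuable to obtain the same ratio in time $g(r)(mn)^{O(1)}$, as is possible for deciding compatibility.

\end{document}
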